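\documentclass[leqno,11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\exdiv}{\parallel}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
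\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lth}{lg}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Indivisibility of Heegner points\\ via supercuspidal congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Skinner and Zhang that Kolyvagin's derived Heegner classes do not all vanish modulo a prime $p\geq 5$ of multiplicative reduction. Modulo $p$, the derivative operator at a Kolyvagin prime $\ell$ is the toric test vector in a cuspidal representation of $\PGL_2(\F_\ell)$. A derived class is therefore detected directly by the central $L$-value of one congruent newform. The proof needs no induction on Heegner classes, no Ihara lemma for Shimura curves, and no \v{C}erednik--Drinfeld uniformization.
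\end{abstract}

\tableofcontents

\section{Introduction}

Fix an elliptic curve $E/\Q$ of conductor $N$, a prime $p\geq 5$, and an imaginary quadratic field $K$ whose discriminant $-D$ is prime to $N$. Kolyvagin \cite{Ko} conjectured that the cohomology classes derived from Heegner points over the ring class fields of $K$ do not all vanish. Under ramification hypotheses on $E[p]$, W.~Zhang \cite{Z} showed for good ordinary $p$ that some class is non-zero even modulo $p$. Skinner and Zhang \cite{SZ} did the same for a class of primes of multiplicative reduction. This paper gives a simpler proof of their theorem.

The ramification hypothesis is the following.
\medskip

\noindent{\em Hypothesis $\spadesuit$}
\begin{itemize}
\item[(1)] $N=N^+N^-$, where the primes dividing $N^+$ split in $K$ and $N^-$ is a product of an even number (possibly zero) of distinct primes inert in $K$.
\item[(2)] $E[p]$ is ramified at each prime $\ell\neq p$ with $\ell\exdiv N^+$, and at each prime $\ell\mid N^-$ with $\ell\equiv\pm1\pmod p$.
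\item[(3)] $E[p]$ is ramified at some prime $\ell\neq p$ with $\ell\exdiv N$.
\end{itemize}

\begin{thm}[{\cite[Thm.~1.3]{SZ}}]\label{thm E}
Suppose that
\begin{itemize}
\item[\rm(a)] $p\geq5$, $p\exdiv N$, and $p$ splits in $K$;
\item[\rm(b)] $E[p]$ is irreducible;
\item[\rm(c)] $E[p]$ is not finite at $p$, and, if the reduction at $p$ is split, the Tate period satisfies $\log_pq_E\in p\Z_p^\times$;
\item[\rm(d)] Hypothesis $\spadesuit$ holds.
\end{itemize}
Then the Kolyvagin class $c(n)\in H^1(K,E[p])$ is non-zero for some squarefree product $n$ of Kolyvagin primes. In particular, the $p$-adic Kolyvagin system $\kappa^\infty$ is non-zero.
\end{thm}

We prove the more general statement for newforms \cite[Thm.~11.1]{SZ}, which is Theorem \ref{thm main} below. The applications to the Birch--Swinnerton-Dyer conjecture in \cite{SZ} are deduced there from that statement, and we do not repeat the deductions.

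The proof in \cite{SZ} adapts that of \cite{Z}. It is an induction on the Selmer rank, which carries non-vanishing along a chain of Shimura curves by two reciprocity laws. An $L$-value enters only in the base case, where it detects the underived class $c(1)$.

We show that an $L$-value detects $c(n)$ itself. Let $\ell\equiv-1\pmod p$. The permutation module $\F_p[\mathbb P^1(\F_\ell)]$ has a constituent of dimension $\ell-1$, which is the reduction of a cuspidal representation of $\PGL_2(\F_\ell)$. The line in it fixed by the non-split torus is spanned by Kolyvagin's operator $\sum_i is_\ell^i$. A derived sum over CM points of conductor $n$ thus becomes an ordinary toric period of a form that is supercuspidal at the primes dividing $n$. The argument has four steps.
\begin{itemize}
\item We find a prime $q$ such that the modular parametrization, restricted to the supersingular points in characteristic $q$, is a non-zero mod $p$ eigenform $\psi$. This takes only a point count and the Chebotarev theorem (see \ref{choice of q}).
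\item We turn the derivative $D_n\psi$ into a mod $p$ eigenform $\Psi$ of cuspidal type at $n$. Its eigenvalues lift to a newform $f$ of level dividing $Nqn^2$ (see \ref{raise}).
\item We choose $n$ so that $f$ has trivial Selmer group over $K$ (see \ref{choice of n}).
\item We prove one inequality, \eqref{key}. It shows both that the toric period of $f$ is a unit and that $\Psi$ is the reduction of the eigenform attached to $f$. Hence $c(n)\neq0$.
\end{itemize}

Besides classical facts, we quote Skinner's rank zero formula (Theorem \ref{Skinner}), the explicit Waldspurger formula (Theorem \ref{CST}), and the theorems of Wiles, Taylor--Wiles, Diamond and Mazur--Ribet on the Hecke algebra of $X_0(M)$ (Theorem \ref{Wiles}). The proof in \cite{SZ} also uses Skinner's formula, a Waldspurger formula and the Mazur--Ribet theorem, and it uses modularity lifting through a theorem of Gee. The following ingredients of that proof are no longer needed:
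\begin{itemize}
\item Ihara's lemma for Shimura curves, and the reciprocity law at a prime of \v{C}erednik--Drinfeld reduction;
\item level-raising by Gee's theorem and Hida theory, and Helm's multiplicity one theorem;
\item the period comparison of Ribet--Takahashi, Khare and Pollack--Weston;
\item the local properties of the classes $c(n)$, the relations among them, and the induction of \cite{Z} built on these.
\end{itemize}

Several ideas come from earlier work. Raising the level to kill a Selmer group and then applying the rank zero formula is the strategy of \cite{Z}. Detecting Heegner points by supersingular reduction is the Jochnowitz congruence of Bertolini and Darmon \cite{BD}. Derived toric periods, and level-raising primes congruent to $-1$ with a chosen sign, occur in work of Sweeting \cite{Sw}. Supercuspidal congruences at such primes go back to Carayol \cite{Ca} and Diamond--Taylor \cite{DT}. Section \ref{Selmer} uses methods of Gross--Parson \cite{GP}, Mazur--Rubin \cite{MRu} and Howard \cite{Ho}. Kim and Ota \cite{KO} compared congruence numbers by means of adjoint Selmer groups, and Diamond \cite{D3} obtained freeness from the numerical criterion. We have not found elsewhere the use of cuspidal types to detect $c(n)$, or the argument of \ref{choice of q}.

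The later proofs of Kolyvagin's conjecture that we know, such as \cite{Sw,BCGS,Ki,LZ}, assume good reduction at $p$; see the discussion in \cite{LN}. The $p$-converse theorem, a main application of \cite{SZ}, has been announced in general by OpenAI by a different method (see \cite{BT}). That work is not used here.

\section{Notation and preliminary results}

\subsection{Fields and coefficients}
We write $G_L$ for the absolute Galois group of $L$, $I_\ell\subset G_\ell\subset G_\Q$ for inertia and decomposition groups at $\ell$, and $\Fr\in G_\ell$ for a lift of arithmetic Frobenius. Let $\iota$ be complex conjugation, $\eps$ the $p$-adic cyclotomic character, and $\chi_K$ the quadratic character of $K$.

Fix an isomorphism $\C\cong\ov\Q_p$. Let $F\subset\ov\Q_p$ be a finite extension of $\Q_p$, which we enlarge when needed. It has integers $\cO$, uniformizer $\varpi$ and residue field $k$. We normalize $\ord(\varpi)=1$ and write $\lth$ for length over $\cO$. We assume that $F$ contains a primitive $p$th root of unity $\zeta$, and put $e=\ord(1-\zeta)$.

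\subsection{Newforms}\label{newforms}
All newforms have weight $2$ and trivial nebentypus. For a newform $f$ of level $N_f$ with coefficients $a_f(j)\in\cO$, let $T_f$ be a stable lattice in its Galois representation, normalized to have determinant $\eps$. Put $V_f=T_f/\varpi$ and $W_f=T_f\otimes F/\cO$. Let $f^+=f$ and $f^-=f\otimes\chi_K$, and put
$$
L(f/K,1)=L(f^+,1)L(f^-,1),\qquad \|f\|=8\pi^2\int_{X_0(N_f)}|f(z)|^2\,dx\,dy .
$$

If $\ell\exdiv N_f$, the abelian variety of $f$ is uniformized over $\Q_\ell$ by a torus that splits over the unramified quadratic extension. This gives an exact sequence of $G_\ell$-modules
\begin{equation}\label{Tate}
0\to\cO(\eps\alpha)\to T_f\to\cO(\alpha)\to0,
\end{equation}
with $\alpha$ unramified and $\alpha(\Fr)=a_f(\ell)=\pm1$. If $\ell=p$ and $\alpha=1$, let $(x_f,y_f)$ be the coordinates of this extension in the basis of $H^1(\Q_p,\cO(1))$ given by the Kummer classes of $p$ and $1+p$. The $\fL$-invariant of $f$ is $\log_p(1+p)\,y_f/x_f$.

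\subsection{The newform $g$ and Hypotheses $\heartsuit$ and $\fL$}\label{hyp}
Let $p\geq5$ split in $K$. Let $g$ be a newform of level $N$, with $p\exdiv N$ and $(N,D)=1$, and write $a(j)=a_g(j)$. Let $\cO_g$ be the ring of integers of its coefficient field and $\fp\mid p$ a prime of $\cO_g$. We may assume that $\fp$ is induced by $\C\cong\ov\Q_p$. Put $V=V^+=V_g$ and $V^-=V\otimes\chi_K$. The following hypotheses are in force from now on.
\medskip

\noindent{\em Hypothesis $\heartsuit$}
\begin{itemize}
\item $V$ is irreducible, and Hypothesis $\spadesuit$ holds with $V$ in place of $E[p]$.
\item $V^{G_\ell}=0$ whenever $\ell^2\mid N$.
\end{itemize}

\noindent{\em Hypothesis $\fL$}
\begin{itemize}
\item $V$ is not finite at $p$, and if $a(p)=1$ then $y_g\in\cO^\times$.
\end{itemize}

\noindent The sign $a(p)$ and the condition on $y_g$ depend only on $V|_{G_p}$. So if $p\exdiv N_f$, $V_f\cong V^\pm$ and $a_f(p)=1$, then the $\fL$-invariant of $f$ is non-zero.

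\begin{lem}\label{image}
If $L/\Q$ is a finite solvable Galois extension, the image of $G_L$ in $\GL(V)$ contains a conjugate of $\SL_2(\F_p)$. In particular it contains $-1$, and it acts absolutely irreducibly on $V$ and on the trace zero endomorphisms of $V$.
\end{lem}

\begin{proof}
Being odd and irreducible, $V$ is absolutely irreducible. By $\spadesuit$(3) and \eqref{Tate}, the image of $G_\Q$ has order divisible by $p$. By Dickson's classification it contains a conjugate of $\SL_2(\F_p)$, and this group is perfect.
\end{proof}

Taking $L=K(\mu_{pM})$ shows that, for every $M\geq1$,
\begin{equation}\label{nonEis}
\text{infinitely many primes $r\equiv1\pmod M$ split in $K$ and have $a(r)-r-1\in\cO^\times$.}
\end{equation}

\subsection{Kolyvagin primes}
A {\em Kolyvagin prime} is a prime $\ell\nmid N$, inert in $K$, with $\ell+1\equiv a(\ell)\equiv0\pmod\fp$. Let $\Lambda$ be the set of squarefree products of such primes. The next lemma is Kolyvagin's Chebotarev argument.

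\begin{lem}\label{Cheb}
Let $L\supset K$ be a finite solvable Galois extension of $\Q$. Let $c\in H^1(L,V)$, and write $c=c^++c^-$ with $\iota c^\pm=\pm c^\pm$. There are infinitely many Kolyvagin primes $\ell$, unramified in $L$, with a place $v\mid\ell$ of $L$ such that the Frobenius of $v$ in $\mathrm{Gal}(L/\Q)$ is $\iota$ and each non-zero class among $c,c^+,c^-$ is non-zero at $v$.
\end{lem}

\begin{proof}
Let $H$ be the kernel of $G_L\to\GL(V)$. As $-1\in G_L/H$, we have $H^1(G_L/H,V)=0$. So a non-zero $c^\pm$ restricts to a non-zero equivariant homomorphism $H\to V$, whose image spans $V$. For $h\in H$,
$$
c^\pm((\iota h)^2)=(1\pm\iota)\,c^\pm(h).
$$
If $c^\pm\neq0$, the right side is a non-zero homomorphism from $H$ to $V^{\iota=\pm1}$. A group is not the union of two proper subgroups, so one $h$ gives a non-zero value for each such sign. The values lie in different eigenspaces of $\iota$, so $c((\iota h)^2)\neq0$ if $c\ne0$. Now take primes with Frobenius $\iota h$ in a finite Galois extension of $\Q$ that contains $L$ and splits $V$, $c^+$ and $c^-$.
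\end{proof}

\subsection{Removing an Euler factor}\label{depletion}
Let $f$ be a newform and $\ell\neq p$. Let $P_\ell(X)$ be the Euler polynomial of $f$ at $\ell$, let $\delta=\delta_\ell$ be its degree, and let $\nu=\ord_\ell N_f$. Put
$$
\gamma_\ell=(\ell-1)\bigl((\ell+1)^2-a_f(\ell)^2\bigr),\qquad \ell^2-1,\qquad 1
$$
according as $\delta=2,1,0$. Let $v$ be the new vector in the representation of $\PGL_2(\Q_\ell)$ attached to $f$, and $\langle\ ,\ \rangle$ an invariant bilinear form. With $d_\ell=\diag(1,\ell)$, put
$$
v^\flat=P_\ell(d_\ell/\ell)\,v .
$$
On $q$-expansions this deletes the terms of index divisible by $\ell$. Let $w_\ell$ be the Atkin--Lehner involution of level $\ell^{\nu+\delta}$.

\begin{lem}\label{deplete}\hfill
\begin{itemize}
\item[\rm(i)] On the vectors of level $\Gamma_0(\ell^{\nu+\delta})$, the operator $U_\ell$ has $0$ as a simple eigenvalue, with eigenvector $v^\flat$. Its other eigenvalues are $p$-adic units.
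\item[\rm(ii)] Up to sign and a power of $\ell$, we have $[\Gamma_0(\ell^\nu):\Gamma_0(\ell^{\nu+\delta})]\,\langle v^\flat,w_\ell v^\flat\rangle=\gamma_\ell\langle v,v\rangle$.
\item[\rm(iii)] If $V_f\cong V$ and $\ell^2\mid N$, then $\nu+\delta=\ord_\ell N$ and $P_\ell(1/\ell)\in\cO^\times$.
\end{itemize}
\end{lem}

\begin{proof}
The space in (i) has basis $v_i=d_\ell^iv$, $0\leq i\leq\delta$. Write $a=a_f(\ell)$. We have $U_\ell v_i=\ell v_{i-1}$ for $i>0$, while $U_\ell v_0$ is $av_0-v_1$ if $\delta=2$ and $av_0$ otherwise. This gives (i).

For (ii), note that $w_\ell v_i=\pm v_{\delta-i}$ with a sign independent of $i$, and normalize $\langle v,v\rangle=1$. The case $\delta=0$ is clear. If $\delta=1$, the index is $\ell$ and $\langle v_0,v_1\rangle=a/\ell$. If $\delta=2$, the index is $\ell(\ell+1)$, and
$$
\langle v_0,v_1\rangle=\langle v_1,v_2\rangle=\frac a{\ell+1},\qquad \langle v_0,v_2\rangle=\frac{a^2-\ell-1}{\ell(\ell+1)} .
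$$
In both cases the left side of (ii) expands to $\pm\ell^{-2}\gamma_\ell$.

For (iii), the conductor formula shows that $\nu+\delta-2$ is the Swan conductor of $T_f$, which depends only on $V$. For $g$ we have $\delta=0$, whence the first claim. Next, $P_\ell(X)$ is the determinant of $1-X\Fr$ on the inertial coinvariants of $T_f\otimes F$. If $P_\ell(1/\ell)$ were not a unit, $V|_{G_\ell}$ would have the quotient $k(1)$, hence the subrepresentation $k$. This contradicts $\heartsuit$.
\end{proof}

\subsection{The numerical criterion}\label{numerical}
Let $\T$ be a reduced finite flat local $\cO$-algebra, and $\lambda:\T\to\cO$ an $\cO$-algebra map with kernel $\fa$. Then $\Ann(\fa)$ is a saturated $\cO$-submodule of rank one; let $a$ generate it. The criterion of Wiles and Lenstra \cite[\S5]{DDT} states that
\begin{equation}\label{WL}
\ord\lambda(a)\leq\lth(\fa/\fa^2),
\end{equation}
with equality if and only if $\T$ is a complete intersection. We use it in the following form (cf.~\cite{D3}).

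\begin{lem}\label{criterion}
Let $M$ be a $\T$-module, finite free over $\cO$, with $M\otimes F\cong\T\otimes F$. Let $[\ ,\ ]$ be a perfect pairing on $M$ for which $\T$ is self-adjoint, and let $\Phi$ generate $M[\fa]$. Then $\ord[\Phi,\Phi]\leq\lth(\fa/\fa^2)$. If equality holds, then $\Phi$ spans $(M/\varpi M)[\fa]$.
\end{lem}

\begin{proof}
Choose $x\in M$ with $[x,\Phi]=1$, and write $ax=u\Phi$ with $u\in\cO$. Pairing with $\Phi$ gives $\lambda(a)=u[\Phi,\Phi]$, so the inequality follows from \eqref{WL}. If equality holds, then $u$ is a unit and $\T$ is a complete intersection. The socle of $\T/\varpi$ is then a line, spanned by $a$. Since $ax\notin\varpi M$, the map $t\mapsto tx$ from $\T/\varpi$ to $M/\varpi M$ is injective, and it is bijective by a dimension count. It carries the socle onto $k\Phi$.
\end{proof}

\section{Heegner points and supersingular points}

\subsection{The Kolyvagin classes}\label{classes}
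Let $B_0\supset K$ be the indefinite quaternion algebra of discriminant $N^-$, and $R_0\supset\cO_K$ an Eichler order of level $N^+$. For $\ell\nmid N^-$, identify $R_{0,\ell}$ with the standard Eichler order in $M_2(\Q_\ell)$, in such a way that $K_\ell$ is diagonal if $\ell\mid N^+$. Let $X/\Q$ be the associated projective Shimura curve. Its non-cuspidal complex points are the classes $[z,x]$ with $z\in\C\smallsetminus\mathbb R$ and $x\in\wh B_0^\times$.

Let $J$ be the Jacobian of $X$. As in \cite{Z,SZ}, fix a quotient $J\to A$ attached to $g$, with $\cO_g$ acting on $A$, such that $T_pJ\to T_pA/\fp T_pA$ is non-zero. Then $V=A[\fp]\otimes_{\cO_g/\fp}k$. Fix a prime $r\equiv1\pmod N$ as in \eqref{nonEis}, and let $\pi:X\to A$ send $x$ to the image of the divisor $(T_r-r-1)x$. Then
\begin{equation}\label{Hecke}
\pi(T_\ell x)=a(\ell)\pi(x)\quad(\ell\nmid N),\qquad \pi(U_\ell x)=0\quad(\ell^2\mid N),
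\end{equation}
and $\pi$ induces a non-zero map $H_1(X(\C),\Z_p)\to T_pA/\fp T_pA$.

For a Kolyvagin prime $\ell$, let $s_\ell\in\cO_{K,\ell}^\times$ generate the cyclic group $C_\ell=(\cO_K/\ell)^\times/\F_\ell^\times$ of order $\ell+1$. Put
$$
D_\ell=\sum_{i=1}^{\ell}i\,s_\ell^i,\qquad h_\ell=\diag(\ell,1)\in\GL_2(\Q_\ell),
$$
where $D_\ell$ is a formal sum. For $n\in\Lambda$ let $D_n$ and $h_n$ be the products over $\ell\mid n$. Functions are extended linearly to formal sums.

Let $z_0$ be the fixed point of $K^\times$ in the upper half plane. The Heegner point $[z_0,h_n]$ is defined over the ring class field $K[n]$, and its conjugates over $K$ are the points $[z_0,th_n]$ with $t\in\wh K^\times$. Put
$$
y_n=\sum_{t\in\Pic(\cO_K)}\pi([z_0,tD_nh_n])\in A(K[n]),
$$
where $t$ runs over representatives in $\wh K^\times$. The Kolyvagin class $c(n)\in H^1(K,A[\fp])$ is the class whose restriction to $K[n]$ is the Kummer class of $y_n$. The choices made affect it only by a unit. All we need is that $c(n)\neq0$ if $y_n\notin\fp A(K[n])$.

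\subsection{Definite quaternion algebras}\label{definite}
Let $m$ be either $1$ or a Kolyvagin prime $q$, and fix a sign $\eta$. Let $B$ be the definite quaternion algebra of discriminant $pN^-$ if $m=1$, and $qN^-$ if $m=q$. Let $R\subset B$ be an Eichler order of level $N^+/p$ or $N^+$, respectively, and put $U=\wh R^\times$. If $m=q$, let $w_q$ be right translation by a uniformizer of $B_q$.

A {\em residual eigenform of level $Nm$} is a non-zero function $\psi:B^\times\backslash\wh B^\times/U\to k$ with
$$
T_\ell\psi=a(\ell)\psi\quad(\ell\nmid Nm),\qquad U_\ell\psi=0\quad(\ell^2\mid N),\qquad w_q\psi=\eta\psi\quad(\text{if }m=q).
$$
For $m=1$ one exists: reduce a primitive Jacquet--Langlands transfer of $g$. This case will serve only to determine a parity.

For $m=q$ we recall the classical description of the supersingular points (see \cite[\S3]{Ri} and \cite[\S3]{CV}). The curve $X$ has good reduction at $q$. Fix a place of $\ov\Q$ above $q$. Reduction of the CM point $[z_0,1]$ gives an embedding $K\subset B$, and an identification of $\wh B$ with $\wh B_0$ away from $q$ that is compatible with $K$. We take $R$ to agree with $R_0$ away from $q$. The supersingular points of $X_{\F_q}$ are rational over $\F_{q^2}$, and they are identified with $B^\times\backslash\wh B^\times/U$ so that:
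\begin{itemize}
\item the Hecke correspondences away from $q$ match, and Frobenius acts as $w_q$;
\item if $x_q=1$, the point $[z_0,x]$ reduces to the class of $x$.
\end{itemize}

\subsection{The choice of $q$}\label{choice of q}

\begin{prop}\label{prop q}
There are a Kolyvagin prime $q$, a sign $\eta$, and a residual eigenform $\psi$ of level $Nq$ such that, for every $n\in\Lambda$ prime to $q$,
$$
\sum_{t\in\Pic(\cO_K)}\psi(tD_nh_n)\neq0\quad\Longrightarrow\quad c(n)\neq0 .
$$
\end{prop}

\begin{proof}
We first find a CM point, for any imaginary quadratic field, whose image in $A$ is not divisible by $\fp$. Let $Y\to X$ be the pull-back by $\pi$ of the isogeny $\fp\otimes_{\cO_g}A\to A$. It is a torsor under $A[\fp]$, of degree $d=\#A[\fp]$. Since $\pi$ is non-zero on homology modulo $\fp$, the curve $Y$ has fewer than $d$ geometric components.

Fix a prime not dividing $N$ at which these objects have good reduction. Let $\F$ run over the finite fields of that characteristic over which $A[\fp]$ is constant. Then
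$$
\#Y(\F)=d\cdot\#\{x\in X(\F):\pi(x)\in\fp A(\F)\}.
$$
Weil's bound gives $\#Y(\F)\leq(d-1+o(1))\#\F$ and $\#X(\F)=(1+o(1))\#\F$. Only finitely many points of $X(\ov\F)$ are cusps or supersingular. So for large $\F$ there is an ordinary point $\bar x\in X(\F)$ with $\pi(\bar x)\notin\fp A(\F)$.

Let $x$ be the Serre--Tate canonical lift of $\bar x$. By functoriality, $x$ is rational over the Witt vectors $W(\F)$, and it has complex multiplication by some imaginary quadratic field $K'$. Its field of definition $L_0\subset W(\F)\otimes\Q$ is therefore a number field that embeds in a ring class field of $K'$. Reduction shows that $\pi(x)\notin\fp A(L_0)$. Let $L$ be the compositum of that ring class field with $K$. It is Galois and solvable over $\Q$, so $V^{G_L}=0$. By inflation-restriction, the Kummer class $c\in H^1(L,V)$ of $\pi(x)$ is non-zero.

Apply Lemma \ref{Cheb} to $c$. We get a Kolyvagin prime $q$ and a place $v\mid q$ with Frobenius $\iota$ such that $\pi(x)\notin\fp A(L_v)$. The residue field of $v$ is $\F_{q^2}$, and $q$ is inert in $K'$. Hence the reduction $x_v$ of $x$ at $v$ is supersingular. The reduction map $A(L_v)\to A(\F_{q^2})$ is onto with pro-$q$ kernel, so $\pi(x_v)\notin\fp A(\F_{q^2})$.

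Frobenius is an involution of $A(\F_{q^2})/\fp A(\F_{q^2})$. Choose a sign $\eta$ and an $\cO_g$-linear map $\mu$ from this space to $k$ with $\mu\circ\Fr=\eta\mu$ and $\mu(\pi(x_v))\neq0$. Let $\psi$ be the restriction of $\mu\circ\pi$ to the supersingular points. By \eqref{Hecke} and \ref{definite} it is a residual eigenform. Finally, the prime $q\cO_K$ splits completely in $K[n]$, so $y_n$ has a reduction in $A(\F_{q^2})$. The sum in the proposition is the value of $\mu$ on this reduction, and it vanishes if $y_n\in\fp A(K[n])$.
\end{proof}

\section{Level-raising at Kolyvagin primes}

\subsection{The derivative operator as a test vector}
Let $\ell$ be a Kolyvagin prime. Then $C_\ell$ is a non-split torus of $\PGL_2(\F_\ell)$. Let $\theta$ be its character with $\theta(s_\ell)=\zeta$. Let $\sigma_\ell$ be an $\cO$-lattice in the cuspidal representation of $\PGL_2(\F_\ell)$ attached to $\theta$, stable under this group. The character of $\sigma_\ell$ takes the values
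\begin{equation}\label{character}
\ell-1,\qquad -1,\qquad 0,\qquad -\theta(t)-\theta(t)^{-1}
\end{equation}
on the identity, the non-trivial unipotent elements, the non-trivial elements of the split torus, and the elements $t\neq1$ of $C_\ell$, respectively.

The set
$$
Z_\ell=\GL_2(\Z_\ell)h_\ell\GL_2(\Z_\ell)/\GL_2(\Z_\ell)\cong\mathbb P^1(\F_\ell)
$$
is permuted simply transitively by $C_\ell$. Let $k[Z_\ell]^0$ be the space of formal sums of degree zero. Since $p\mid\ell+1$, it contains both $D_\ell h_\ell$ and the sum $\mathbf 1_\ell$ of all the elements of $Z_\ell$. Put $\bar\sigma_\ell=k[Z_\ell]^0/k\mathbf 1_\ell$.

\begin{lem}\label{type}
The lattice $\sigma_\ell$ has a perfect symmetric invariant pairing $(\ ,\ )$. Its $C_\ell$-invariants have rank one, and a generator $\xi_\ell$ satisfies
$$
\ord(\xi_\ell,\xi_\ell)=\ord(\ell+1)-2e .
$$
There is an isomorphism $\sigma_\ell/\varpi\cong\bar\sigma_\ell$ that sends $\xi_\ell$ to $D_\ell h_\ell$.
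\end{lem}

\begin{proof}
The Borel subgroup has order prime to $p$, and by \eqref{character} it acts absolutely irreducibly on $\sigma_\ell\otimes F$. Hence $\sigma_\ell/\varpi$ is irreducible. On elements of order prime to $p$, the value \eqref{character} is the number of fixed points on $\mathbb P^1(\F_\ell)$ minus $2$. So $\sigma_\ell/\varpi\cong\bar\sigma_\ell$.

By \eqref{character}, each character of $C_\ell$ other than $\theta^{\pm1}$ occurs once in $\sigma_\ell$, and $\theta^{\pm1}$ do not occur. Also $\sigma_\ell\otimes F$ is self-dual. An integral invariant pairing that is non-zero modulo $\varpi$ is perfect, by irreducibility. It is non-zero on the line of $C_\ell$-invariants, so it is symmetric and not alternating.

The module $k[Z_\ell]^0$ is generated over $k[C_\ell]$ by $(s_\ell-1)h_\ell$. By Nakayama's lemma, $\sigma_\ell$ is generated over $\cO[C_\ell]$ by one vector $v$. Thus
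$$
\sigma_\ell\cong\cO[X]/\bigl((X-1)Q(X)\bigr),\qquad Q(X)=\frac{X^{\ell+1}-1}{(X-1)(X-\zeta)(X-\zeta^{-1})},
$$
and we may take $\xi_\ell=Q(s_\ell)v$. The functional $(\ \cdot\ ,\xi_\ell)$ is surjective and $C_\ell$-invariant, so $(v,\xi_\ell)$ is a unit. Therefore $(\xi_\ell,\xi_\ell)=Q(1)(v,\xi_\ell)$ has the stated valuation.

Since $\bar\sigma_\ell$ is a cyclic $k[C_\ell]$-module, its $C_\ell$-invariants form a line. The vector $D_\ell h_\ell$ is not a multiple of $\mathbf 1_\ell$, and $(s_\ell-1)D_\ell h_\ell=-\mathbf 1_\ell$ in $k[Z_\ell]$. So $D_\ell h_\ell$ spans this line.
\end{proof}

\subsection{Forms of cuspidal type}\label{raise}
Let $m$, $\eta$, $B$ and $U$ be as in \ref{definite}, and let $n\in\Lambda$ be prime to $m$. Let $\sigma$, $\bar\sigma$ and $\xi$ be the tensor products of the $\sigma_\ell$, $\bar\sigma_\ell$ and $\xi_\ell$ over $\ell\mid n$. The group $U$ acts on $\sigma$ through $\prod_{\ell\mid n}\PGL_2(\F_\ell)$. Put
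$$
\cS(\sigma)=\{\Phi:B^\times\backslash\wh B^\times\to\sigma\ :\ \Phi(xu)=u^{-1}\Phi(x)\text{ for }u\in U\}=\bigoplus_x\sigma^{\Gamma_x}.
$$
Here $x$ runs over $B^\times\backslash\wh B^\times/U$ and $\Gamma_x=(x^{-1}B^\times x\cap U)/\{\pm1\}$. As $p\geq5$, the finite groups $\Gamma_x$ have order prime to $p$. Hence $\cS(\sigma)/\varpi=\cS(\bar\sigma)$, and the pairing
$$
[\Phi,\Phi']=\sum_x\frac{(\Phi(x),\Phi'(xw))}{\#\Gamma_x}
$$
is perfect. Here $w$ is the product of the Atkin--Lehner elements of $R$ at the primes $\ell$ with $\ell^2\mid N$.

The operators $T_\ell-a(\ell)$ for $\ell\nmid NmnD$, $U_\ell$ for $\ell^2\mid N$, and $w_q-\eta$ if $m=q$, commute and are self-adjoint. Let $M$ be the largest direct summand of $\cS(\sigma)$ on which they are all topologically nilpotent. The pairing is perfect on $M$. Let $\T\subset\mathrm{End}(M)$ be the $\cO$-algebra generated by these $T_\ell$.

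A {\em lift of type $(m,n)$} is a newform $f$ with $V_f\cong V$ and $N_f\mid Nmn^2$ such that:
\begin{itemize}
\item $\ell\exdiv N_f$ for all $\ell\exdiv Nm$, and $a_f(q)=\eta$ if $m=q$;
\item for $\ell\mid n$, the local representation of $f$ at $\ell$ contains $\sigma_\ell$.
\end{itemize}
In the second case the local representation is the depth zero supercuspidal induced from $\sigma_\ell$. It contains $\sigma_\ell$ once and has conductor $\ell^2$, and its parameter is induced from a character of $K_\ell^\times$ that equals $\theta$ on units \cite{BH}. So $I_\ell$ acts on $T_f$ through its quotient of order $p$. For a generator $\tau$ of this quotient, independent of $f$, we have
\begin{equation}\label{cusp}
\tau\text{ has eigenvalues }\zeta^{\pm1},\qquad \mathrm{tr}(\Fr)=\mathrm{tr}(\Fr\,\tau)=0,\qquad \Fr^2=-\ell\quad\text{on }T_f .
\end{equation}

\begin{prop}\label{prop raise}
Let $\psi$ be a residual eigenform of level $Nm$.
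\begin{itemize}
\item[\rm(i)] There is a non-zero $\Psi\in M/\varpi M$, killed by the maximal ideal of $\T$, such that $(\Psi(x),\xi)=\psi(xD_nh_n)$ for all $x\in\wh B^\times$.
\item[\rm(ii)] For $F$ large, $M\otimes F$ is a direct sum of eigenlines that belong to distinct lifts of type $(m,n)$.
\end{itemize}
In particular such a lift exists, $\T$ is reduced, and $M\otimes F\cong\T\otimes F$.
\end{prop}

\begin{proof}
For $z\in\prod_{\ell\mid n}Z_\ell$ put $(z\psi)(x)=\psi(xz)$. The map $z\mapsto z\psi$ extends to a $U$-equivariant map from $\bigotimes k[Z_\ell]$ to the functions on $B^\times\backslash\wh B^\times$. Since $\mathbf 1_\ell\psi=T_\ell\psi=0$, it induces a $U$-equivariant map on $\bar\sigma$. Equivalently, there is a form $\Psi\in\cS(\bar\sigma)$ with $(\Psi(x),z)=\psi(xz)$ for $z\in\bar\sigma$. Away from $n$ it has the same eigenvalues as $\psi$, so it lies in $M/\varpi M$.

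To see that $\Psi\neq0$ we treat one prime $\ell\mid n$ at a time. Let $\psi'\neq0$ be a smooth $k$-valued function on $B^\times\backslash\wh B^\times$, fixed by $\GL_2(\Z_\ell)$, with $T_r\psi'=a(r)\psi'$ for almost all $r$. It suffices to show that $(z-z')\psi'\neq0$ for some $z,z'\in Z_\ell$. If not, $h_\ell\psi'$ is fixed by $\GL_2(\Z_\ell)$ as well as by $h_\ell\GL_2(\Z_\ell)h_\ell^{-1}$, and hence by $\SL_2(\Q_\ell)$. By strong approximation it factors through the reduced norm. Then $T_r$ acts on it as $r+1$ for all primes $r$ congruent to $1$ modulo some integer. This contradicts \eqref{nonEis} and proves (i).

For (ii), decompose $M\otimes F$ according to the automorphic representations of $B^\times$. One-dimensional ones do not occur, again by \eqref{nonEis}. Each of the others corresponds to a newform $f$ with $V_f\cong V$ and $N_f\mid Nmn^2$, and it has multiplicity one in the space of automorphic forms. We check that each local factor contributes a line.

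At a prime dividing the discriminant of $B$ the factor is an unramified character, so $\ell\exdiv N_f$, and $w_q$ acts as $a_f(q)$. At the other primes $\ell\exdiv N$ we have $\ell\exdiv N_f$, because $V$ is ramified at $\ell$, or not finite if $\ell=p$; the contribution is the new line. If $\ell^2\mid N$, it is the line spanned by $v^\flat$, by Lemma \ref{deplete}(i),(iii). If $\ell\mid n$, it is the multiplicity space of $\sigma_\ell$. Elsewhere it is the spherical line.
\end{proof}

\section{Selmer groups and rank-lowering}\label{Selmer}

\subsection{Local conditions}
Let $f$ be a newform with $V_f$ irreducible, and $\Sel(f)\subset H^1(\Q,W_f)$ its Bloch--Kato Selmer group. Then $\Sel(f)[\varpi]$ is the subgroup of $H^1(\Q,V_f)$ cut out by the local Kummer images $\cL_\ell(f)\subset H^1(\Q_\ell,V_f)$. Each $\cL_\ell(f)$ is its own annihilator under the local Tate pairing, which is symmetric. For $\ell\neq p$, it is the kernel of $H^1(\Q_\ell,V_f)\to H^1(\Q_\ell,W_f)$.

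At a Kolyvagin prime $\ell$ we have $V^\pm\cong k\oplus k(1)$, and
$$
H^1(\Q_\ell,V^\pm)=H^1(\Q_\ell,k)\oplus H^1(\Q_\ell,k(1))
$$
is a hyperbolic plane. The two summands are its only isotropic lines. We call them the {\em unramified} and the {\em ramified} line. For $n\in\Lambda$, let $\Sel^\pm(n)\subset H^1(\Q,V^\pm)$ be cut out by the ramified line at each $\ell\mid n$ and by $\cL_\ell(g^\pm)$ at each $\ell\nmid n$.

\begin{lem}\label{local}
If $f$ is a lift of type $(m,n)$, then
$$
\Sel(f^\eta)[\varpi]=\Sel^\eta(mn),\qquad\Sel(f^{-\eta})[\varpi]=\Sel^{-\eta}(n).
$$
\end{lem}

\begin{proof}
We determine $\cL_\ell(f^\pm)$ for each $\ell$. If $\ell^2\mid N$, or if $\ell\mid D$ and the sign is $-$, then $(V^\pm)^{G_\ell}=0$, and so $H^1(\Q_\ell,V^\pm)=0$. In the remaining cases with $\ell\nmid Nmn$, the conditions for both $f^\pm$ and $g^\pm$ are the unramified ones.

Let $\ell\exdiv Nm$, and let $V'\subset V^\pm$ be the line given by \eqref{Tate} for $f^\pm$. The $H^1$ of the uniformizing torus is killed by $2$, so the Kummer classes of its points span $H^1(\Q_\ell,V')$. Hence $\cL_\ell(f^\pm)$ contains the image of $H^1(\Q_\ell,V')$. Both spaces are their own annihilators, so they are equal.

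For $\ell\mid N$ the line $V'$ is the same for $f^\pm$ and $g^\pm$. Indeed, if $\ell=p$ or $V$ is ramified at $\ell$, it is the only $G_\ell$-stable line. Otherwise $\ell\not\equiv\pm1\pmod p$, and it is the eigenline of $\Fr$ whose eigenvalue is not $\pm1$. For $\ell=q$ we have $a_{f^\pm}(q)=\pm\eta$, so $V'$ is $k(1)$ for $f^\eta$ and $k$ for $f^{-\eta}$.

Finally let $\ell\mid n$, and put $W=W_{f^\pm}$. By \eqref{cusp}, $W^{I_\ell}$ is killed by $\det(\tau-1)=(1-\zeta)(1-\zeta^{-1})$, which divides $p$ and hence $\ell+1$. Therefore
\begin{equation}\label{involution}
\lth W^{I_\ell}=2e,\qquad\text{and $\Fr$ acts on $W^{I_\ell}$ as an involution.}
\end{equation}
It follows that $V^\pm/(\Fr-1)\to W^{I_\ell}/(\Fr-1)$ is injective. That is, the unramified line injects into $H^1(\Q_\ell,W)$. So $\cL_\ell(f^\pm)$ is the other isotropic line.
\end{proof}

\subsection{Rank-lowering}

\begin{lem}\label{lower}\hfill
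\begin{itemize}
\item[\rm(i)] If $\ell\nmid n$ is a Kolyvagin prime, then $\dim\Sel^\pm(n\ell)-\dim\Sel^\pm(n)$ is $-1$ if some class in $\Sel^\pm(n)$ is non-zero at $\ell$, and $+1$ otherwise.
\item[\rm(ii)] Given $m$ and $\eta$, there is an $n\in\Lambda$ prime to $m$ with $\dim\Sel^\eta(mn)+\dim\Sel^{-\eta}(n)\leq1$.
\end{itemize}
\end{lem}

\begin{proof}
Drop the condition at $\ell$ from $\Sel^\pm(n)$. By Poitou--Tate duality, the image of the resulting group in $H^1(\Q_\ell,V^\pm)$ is its own annihilator. It is therefore the unramified or the ramified line, and these are the two cases of (i).

For (ii), start from $n=1$. If the sum of the two dimensions is at least $2$, use Lemma \ref{Cheb} with $L=K$ to add a prime that lowers each non-zero dimension. A zero dimension becomes $1$, but in that case the other was at least $2$. So the larger dimension drops, and the process ends.
\end{proof}

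\subsection{The rank zero formula}\label{rank zero}
For a newform $f$, let $\omega_f^+$ be the real part of $\omega_f=2\pi if(z)\,dz$, and $\omega_f^-=\omega_f-\omega_f^+$. The canonical period $\Omega(f)$ is defined up to a unit by requiring that $\omega_f^+/\Omega(f)$ be a primitive class in $H^1(X_1(N_f),\cO)$.

Let $t_\ell(f)$ be the Tamagawa exponent at $\ell$, that is, the length over $\cO$ of the group of rational components of the N\'eron model. For $\ell\neq p$ it equals $\lth W_f^{I_\ell}/(\Fr-1)$. If $p\exdiv N_f$ and $V_f$ is not finite at $p$, the toric uniformization shows that $t_p(f)=0$.

\begin{thm}[{Skinner \cite[Thm.~B]{Sk}}]\label{Skinner}
Let $f$ be a newform with $p\exdiv N_f$. Suppose that $V_f$ is irreducible and ramified at some prime $\ell\neq p$ with $\ell\exdiv N_f$. If $a_f(p)=1$, suppose that the $\fL$-invariant of $f$ is non-zero. Then
$$
\ord\frac{L(f,1)}{\Omega(f)}=\lth\Sel(f)+\sum_\ell t_\ell(f),
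$$
where both sides may be infinite.
\end{thm}

By \ref{hyp}, this applies to $f^+$ and $f^-$ for every lift $f$ of type $(m,n)$.

\subsection{The choice of $n$}\label{choice of n}

\begin{prop}\label{prop n}
For each Kolyvagin prime $q$ and sign $\eta$, there is an $n\in\Lambda$ prime to $q$ with $\Sel^\eta(qn)=\Sel^{-\eta}(n)=0$.
\end{prop}

\begin{proof}
By Lemma \ref{lower}(ii) with $m=1$, there is an $n_0$ with $\dim\Sel^+(n_0)+\dim\Sel^-(n_0)\leq1$. Suppose the sum is $0$. Proposition \ref{prop raise} gives a lift $f$ of type $(1,n_0)$, and $L(f/K,1)\neq0$ by Lemma \ref{local} and Theorem \ref{Skinner}. But the root number of $L(f/K,s)$ is $\chi_K(-N_f)=-\chi_K(N^-)=-1$. So the sum is $1$.

By Lemma \ref{lower}(i), $\dim\Sel^+(1)+\dim\Sel^-(1)$ is then odd, and $\dim\Sel^\eta(qn)+\dim\Sel^{-\eta}(n)$ is even for all $n$ prime to $q$. Now apply Lemma \ref{lower}(ii) with $m=q$.
\end{proof}

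\section{Special value formulas}\label{special}

Fix $q$, $\eta$ and $\psi$ as in Proposition \ref{prop q}, and $n$ as in Proposition \ref{prop n}. Let $M$ and $\T$ be as in \ref{raise}, with $m=q$. Choose a lift $f$ occurring in $M$. Let $\fa\subset\T$ be the kernel of its eigencharacter, and let $\Phi$ generate $M[\fa]$. Let $\Sigma$ be the set of primes other than $p$ that divide $NqnD$. With $\gamma_\ell$ as in \ref{depletion}, put
$$
\gamma=\prod_{\ell^2\mid N}\gamma_\ell,\qquad \Omega=\Omega(f^+)\Omega(f^-),\qquad t_\ell=t_\ell(f^+)+t_\ell(f^-).
$$
By Lemma \ref{local}, $\Sel(f^\pm)=0$. So Theorem \ref{Skinner} gives
\begin{equation}\label{BSD}
\ord\frac{L(f/K,1)}{\Omega}=\sum_{\ell\in\Sigma}t_\ell .
\end{equation}
We compare $\gamma\|f\|/L(f/K,1)$ first with $\fa/\fa^2$, and then with the toric period of $\Phi$.

\subsection{The adjoint Selmer group}
Let $f^\Sigma$ be obtained from $f$ by deleting the Fourier coefficients whose index is divisible by a prime in $\Sigma$. It is an eigenform of level $N_\Sigma=N_f\prod_{\ell\in\Sigma}\ell^{\delta_\ell}$. Let $\T_\Sigma$ and $H_\Sigma$ be the localizations, at the maximal ideal of $f^\Sigma$, of the Hecke algebra of $X_0(N_\Sigma)$ over $\cO$ and of $H^1(X_0(N_\Sigma),\cO)$.

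Let $R_\Sigma$ be the universal ring for the deformations of $V$ that have determinant $\eps$, are unramified outside $\Sigma\cup\{p\}$, and have an unramified free quotient of rank one on $G_p$. We know that $V$ is modular, absolutely irreducible over $\Q(\mu_p)$, and ordinary but not finite at $p$. Under these conditions the following holds.

\begin{thm}[\cite{W,TW,D1,D2,MRi}]\label{Wiles}
The natural map $R_\Sigma\to\T_\Sigma$ is an isomorphism of reduced complete intersections, and $H_\Sigma$ is free over $\T_\Sigma$.
\end{thm}

\noindent The first assertion is the theorem of Wiles and Taylor--Wiles, as extended by Diamond to arbitrary ramification away from $p$. The second is the multiplicity one theorem of Mazur and Ribet.

Let $\ad$ be the module of trace zero endomorphisms of $T_f$, and put $\ad_F=\ad\otimes F$ and $\ad_\infty=\ad\otimes F/\cO$. Let $\fa_\Sigma$ be the kernel of the eigencharacter $\lambda:\T_\Sigma\to\cO$ of $f^\Sigma$, and put
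$$
S=\Hom(\fa_\Sigma/\fa_\Sigma^2,F/\cO).
$$
This group is finite. Since $R_\Sigma=\T_\Sigma$, it is the subgroup of $H^1(\Q,\ad_\infty)$ that classifies the first-order deformations of $T_f$ of the above kind.

\begin{prop}\label{adjoint}
We have $\lth S\leq\ord(\|f\|/\Omega)+\sum_{\ell\in\Sigma}\ord\gamma_\ell$.
\end{prop}

\begin{proof}
We first show that the two classes $\beta^\pm=\omega^\pm_{f^\Sigma}/\Omega(f^\pm)$ are integral. Let $f'$ be $f^+$ or $f^-$, and let $r\equiv1\pmod{N_{f'}}$ be as in \eqref{nonEis}. The operator $T_r-r-1$ sends any path between cusps to a closed cycle on $X_1(N_{f'})$, and it acts on $f'$ by a unit. So the integrals of $\omega_{f'}^+$ between cusps lie in $\cO\,\Omega(f')$. The same holds for $\omega^+_{(f')^\Sigma}$, since $(f')^\Sigma$ is a combination of forms $f'(dz)$, $p\nmid d$, with real coefficients lying in $\cO$. This deals with $\beta^+$. For $\beta^-$ we use
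$$
f^\Sigma(z)=\frac1{\sqrt{-D}}\sum_{j\bmod D}\chi_K(j)\,(f^-)^\Sigma(z+j/D).
$$
The Gauss sum $\sqrt{-D}$ is purely imaginary and lies in $\Z_p^\times$. So the integrals of $\omega^-_{f^\Sigma}$ between cusps are $\Z_p$-combinations of those of $\omega^+_{(f^-)^\Sigma}$.

Thus $\beta^\pm\in H_\Sigma[\fa_\Sigma]$, and this module equals $\Ann(\fa_\Sigma)H_\Sigma$ by freeness. Let $w_\Sigma$ be the Atkin--Lehner involution of level $N_\Sigma$. The Hecke operators are self-adjoint for the alternating pairing $x\cup w_\Sigma y$. Hence $\beta^+\cup w_\Sigma\beta^-$ lies in $\lambda(\Ann(\fa_\Sigma))$. The case of equality in \eqref{WL} gives
$$
\lth S\leq\ord(\beta^+\cup w_\Sigma\beta^-).
$$
Up to sign, $2\Omega\cdot(\beta^+\cup w_\Sigma\beta^-)$ is the integral of $\omega_{f^\Sigma}\wedge w_\Sigma\ov{\omega_{f^\Sigma}}$ over $X_0(N_\Sigma)$. By Lemma \ref{deplete}(ii), this integral is $\|f\|\prod_{\ell\in\Sigma}\gamma_\ell$ times a $p$-adic unit.
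\end{proof}

For $\ell\in\Sigma$, let $Q_\ell$ be the quotient of $H^1(\Q_\ell,\ad_\infty)$ by its maximal divisible submodule. The next lemma is a standard consequence of duality.

\begin{lem}\label{onto}
The map $S\to\bigoplus_{\ell\in\Sigma}Q_\ell$ is surjective, and $\lth Q_\ell=\lth H^0(\Q_\ell,\ad_\infty(1))$.
\end{lem}

\begin{proof}
All global classes in this proof are unramified outside $\Sigma\cup\{p\}$. At $p$, the sequence \eqref{Tate} filters $\ad$ with graded pieces $\cO(1)$, $\cO$, $\cO(-1)$. The group $S$ contains every class whose restriction to $G_p$ comes from $H^1(\Q_p,F/\cO(1))$.

Consider the Selmer group of $\ad_F$ with local conditions $\cL_\ell=H^1(\Q_\ell,\ad_F)$ for $\ell\in\Sigma$, and $\cL_p$ the image of $H^1(\Q_p,F(1))$. It vanishes, because $S$ is finite. Let $S^*\subset H^1(\Q,\ad_F(1))$ be the dual Selmer group. The Greenberg--Wiles formula \cite[\S2.3]{DDT} gives
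$$
-\dim S^*=\sum_{v\in\Sigma\cup\{p,\infty\}}\bigl(\dim\cL_v-\dim H^0(\Q_v,\ad_F)\bigr).
$$
The term at $\infty$ is $-1$. The term at $p$ is $2-\dim H^0(\Q_p,\ad_F/F(1))\geq1$. The term at $\ell\in\Sigma$ is $\dim H^2(\Q_\ell,\ad_F)$. Hence $S^*=0$, and $H^2(\Q_\ell,\ad_F)=0$ for $\ell\in\Sigma$. The latter gives $Q_\ell\cong H^2(\Q_\ell,\ad)$, which is dual to $H^0(\Q_\ell,\ad_\infty(1))$.

By Poitou--Tate duality, the cokernel of $S\to\bigoplus Q_\ell$ is dual to a subquotient of the preimage of $S^*$ in $H^1(\Q,\ad(1))$. That preimage is the torsion submodule, which vanishes because $H^0(\Q,\ad_\infty(1))=0$ by Lemma \ref{image}.
\end{proof}

\subsection{The cotangent space of $\T$}

\begin{prop}\label{cotangent}
We have
$$
\lth(\fa/\fa^2)\leq\ord\frac{\gamma\|f\|}{L(f/K,1)}-\ord(\xi,\xi).
$$
\end{prop}

\begin{proof}
The lifts occurring in $M$ give a map from $R_\Sigma$ to a product of copies of $\cO$. As $R_\Sigma$ is generated by traces, the image is $\T$. So there is a representation $\rho:G_\Q\to\GL_2(\T)$, and $S'=\Hom(\fa/\fa^2,F/\cO)$ is a submodule of $S$. An element of $S'$ is a derivation $\partial:\T\to F/\cO$, and its class is that of the cocycle $(\partial\rho)\rho^{-1}$.

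Let $\kappa_\ell$ be the length of the cokernel of $S'\to Q_\ell$. By Lemma \ref{onto}, $\lth(\fa/\fa^2)\leq\lth S-\sum_{\ell\in\Sigma}\kappa_\ell$. In view of Proposition \ref{adjoint} and \eqref{BSD}, it is enough to show that
$$
\kappa_\ell\geq t_\ell+
\begin{cases}
0&\text{if }\ell^2\mid N,\\
\ord\gamma_\ell&\text{if }\ell\mid D\text{ or }\ell\exdiv Nq,\\
\ord(\xi_\ell,\xi_\ell)&\text{if }\ell\mid n\text{ (here $\gamma_\ell=1$).}
\end{cases}
$$

{\em The case $\ell^2\mid N$.} By $\heartsuit$, $\Fr-1$ is injective on the Artinian module $W_{f^\pm}^{I_\ell}$, and so it is surjective. Thus $t_\ell=0$.

{\em The case $\ell\mid D$.} Here $W_{f^+}$ is unramified and $W_{f^-}^{I_\ell}=0$, so $t_\ell=0$. The classes in $S'$ are unramified at $\ell$. The unramified classes form a quotient of $\ad_\infty$, which is divisible, so $S'$ maps to zero in $Q_\ell$. Hence $\kappa_\ell=\lth Q_\ell=\ord\det(1-\ell\,\Fr\mid\ad)=\ord\gamma_\ell$.

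{\em The case $\ell\exdiv Nq$, $\ell\neq p$.} The character $\alpha$ of \eqref{Tate} is the same for all lifts in $M$: it is determined by $\eta$ if $\ell=q$, and otherwise by $V$, as in the proof of Lemma \ref{local}. Either $V$ is ramified at $\ell$ or $\ell\not\equiv1\pmod p$, so some $s\in G_\ell$ does not act on $V$ as $\alpha(s)$. Take a vector in the image of $\rho(s)-\alpha(s)$ that is non-zero in $V$. By \eqref{Tate}, $G_\ell$ acts on it through $\eps\alpha$ in every lift, and hence over the reduced ring $\T$. So
$$
\rho|_{G_\ell}\cong\alpha\otimes\mat\eps*01 .
$$
The classes in $S'$ therefore come locally from $H^1(\Q_\ell,F/\cO(1))=\Q_\ell^\times\otimes F/\cO$, which is divisible. Again $\kappa_\ell=\lth Q_\ell$.

Let $j\geq0$ be maximal such that $T_f/\varpi^j$ is unramified at $\ell$. Then $W_f^{I_\ell}$ is an extension of $(\cO/\varpi^j)(\alpha)$ by $(F/\cO)(\eps\alpha)$. So $t_\ell(f)$ is $j$ if $\alpha=1$ and $0$ otherwise, and likewise for $f^-$. If $j>0$ then $\ell$ is inert in $K$, by $\heartsuit$. Thus $t_\ell=j$ in all cases.

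The matrices $\mat0x00$ with $(\ell^2-1)x=0$ are invariants of $\ad_\infty(1)$. If $j>0$ then $\ell\not\equiv1\pmod p$, so we may take $\Fr$ diagonal, and the matrices $\mat00y0$ with $\varpi^jy=0$ are invariants too. Hence $\lth Q_\ell\geq\ord(\ell^2-1)+j$, as required.

{\em The case $\ell\mid n$.} The twist by $\chi_K$ changes the sign of the involution in \eqref{involution}, so $t_\ell=2e$. By Lemma \ref{type} we must show that $\kappa_\ell\geq\ord(\ell+1)$.

The relations \eqref{cusp} hold over $\T$. Let $u\in\Z_p^\times$ satisfy $u^2=-\ell$, and put $a=(\zeta+\zeta^{-1})/2$. In a suitable basis,
$$
\rho(\Fr)=\mat u00{-u},\qquad\rho(\tau)=\mat abca,\qquad bc=a^2-1 .
$$
Conversely, any solution $(b,c)$ of the last equation defines a representation of $G_\ell$, since then $\rho(\tau)^p=1$ and $\rho(\Fr)$ conjugates $\rho(\tau)$ to its inverse.

Let $b_0,c_0\in\cO$ be the values of $b,c$ at $f$, and put $j=\min(\ord b_0,\ord c_0)$. As $\ord(b_0c_0)=2e$, we have $j\leq e\leq\ord(\ell+1)$. The map $S'\to Q_\ell$ factors, by $\partial\mapsto(\partial b,\partial c)$, through the module of first-order solutions
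$$
\{(x,y)\in(F/\cO)^2:c_0x+b_0y=0\}\cong F/\cO\oplus\cO/\varpi^j .
$$
So its image has length at most $j$. On the other hand, the matrices $\mat0xy0$ with
$$
(\ell+1)x=(\ell+1)y=0,\qquad c_0x=b_0y
$$
are invariants of $\ad_\infty(1)$: they commute with $\tau$, and $\Fr$ multiplies them by $-\ell$. They form a module of length $\ord(\ell+1)+j$. Hence $\kappa_\ell\geq\ord(\ell+1)$.
\end{proof}

\subsection{Waldspurger's formula}
For an order $R'\supset\cO_K$ of $B$ and functions $\varphi,\varphi'$ on $B^\times\backslash\wh B^\times/\wh R'^\times$, put
$$
\cP(\varphi)=\sum_{t\in\Pic(\cO_K)}\varphi(t),\qquad
\langle\varphi,\varphi'\rangle_{R'}=\sum_x\frac{\varphi(x)\varphi'(x)}{\#\Gamma'_x},
$$
with $\Gamma'_x$ defined as in \ref{raise}. The second sum is the integral of $\varphi\varphi'$ over $B^\times\wh\Q^\times\backslash\wh B^\times$, for the measure that gives $\wh R'^\times/\wh\Z^\times$ volume one.

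The level $N_f$ is prime to $D$, and the finite primes ramified in $B$ are exactly the inert primes that divide $N_f$ to an odd power. Under these conditions the following holds.

\begin{thm}[{Cai--Shu--Tian \cite[Thm.~1.2]{CST}}]\label{CST}
Let $R_f\supset\cO_K$ be an order of $B$ of discriminant $N_f$. The functions on $B^\times\backslash\wh B^\times/\wh R_f^\times$ with the Hecke eigenvalues of $f$ form a line, and any non-zero $\varphi_0$ on this line satisfies
$$
L(f/K,1)=\frac{\|f\|}{[\cO_K^\times:\Z^\times]^2\sqrt D}\cdot\frac{\cP(\varphi_0)^2}{\langle\varphi_0,\varphi_0\rangle_{R_f}} .
$$
\end{thm}

\noindent The formula is stated in {\it loc.~cit.}~with Hermitian norms. The line has a real basis, so the two forms agree.

Put $\varphi(x)=(\Phi(x),\xi)$. This function is $\cO$-valued and invariant under $\wh R_n^\times$, where $R_n=\cO_K+nR$.

\begin{prop}\label{period}
We have
$$
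\ord\frac{\gamma\|f\|}{L(f/K,1)}-\ord(\xi,\xi)=\ord[\Phi,\Phi]-2\ord\cP(\varphi).
$$
\end{prop}

\begin{proof}
The index of $\wh R_n^\times$ in $U$ is $\prod_{\ell\mid n}\ell(\ell-1)=n\cdot\mathrm{rank}\,\sigma$. So Schur orthogonality gives
$$
\langle\varphi,w\varphi\rangle_{R_n}=n\,(\xi,\xi)\,[\Phi,\Phi].
$$
By the proof of Proposition \ref{prop raise}(ii), $\varphi$ is a pure tensor whose component at each $\ell$ with $\ell^2\mid N$ is $v^\flat$. Replace these components by new vectors. This gives a form $\varphi_0$ with
$$
\varphi=\prod_{\ell^2\mid N}P_\ell(d_\ell/\ell)\,\varphi_0 .
$$
Let $R_f$ be obtained from $R_n$ by lowering the Eichler level at these primes to that of $f$. It contains $\cO_K$ and has discriminant $N_f$, and $\wh R_f^\times$ fixes $\varphi_0$.

By Lemma \ref{deplete}(ii), $\langle\varphi,w\varphi\rangle_{R_n}$ is a unit multiple of $\gamma\langle\varphi_0,\varphi_0\rangle_{R_f}$. Each $d_\ell$ lies in $K_\ell^\times$, so $\cP(\varphi)=\prod P_\ell(1/\ell)\cdot\cP(\varphi_0)$. By Lemma \ref{deplete}(iii) this is a unit multiple of $\cP(\varphi_0)$. Now apply Theorem \ref{CST}, in which $[\cO_K^\times:\Z^\times]^2\sqrt D$ is a $p$-adic unit.
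\end{proof}

\section{The main results}

\subsection{Kolyvagin's conjecture for the newform $g$}

\begin{thm}\label{thm main}
Let $p\geq5$ be a prime that splits in $K$. Let $g$ be a newform of weight $2$, trivial nebentypus and level $N$, with $p\exdiv N$ and $(N,D)=1$, and let $\fp\mid p$ be a prime of $\cO_g$. If Hypotheses $\heartsuit$ and $\fL$ of {\rm\ref{hyp}} hold, then $c(n)\neq0$ for some $n\in\Lambda$.
\end{thm}

\begin{proof}
Keep the notation of Section \ref{special}. Propositions \ref{cotangent} and \ref{period} give
\begin{equation}\label{key}
\lth(\fa/\fa^2)+2\ord\cP(\varphi)\leq\ord[\Phi,\Phi].
\end{equation}
Now $\cP(\varphi)\in\cO$, and $\ord[\Phi,\Phi]\leq\lth(\fa/\fa^2)$ by Lemma \ref{criterion}. Hence $\cP(\varphi)$ is a unit, and equality holds in Lemma \ref{criterion}. The form $\Psi$ of Proposition \ref{prop raise}(i) is therefore the reduction of $u\Phi$ for some $u\in\cO^\times$. So in $k$ we have
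$$
\sum_{t\in\Pic(\cO_K)}\psi(tD_nh_n)=\sum_{t\in\Pic(\cO_K)}(\Psi(t),\xi)=u\,\cP(\varphi)\neq0 .
$$
By Proposition \ref{prop q}, $c(n)\neq0$.
\end{proof}

The hypotheses of \cite[Thm.~11.1]{SZ} include those of Theorem \ref{thm main}. In the notation of that paper $c(n)$ is $c_1(n)$, which is up to a unit the image of $c(n,1)$. Thus $\kappa_1\neq\{0\}$, $\kappa^\infty\neq\{0\}$ and $\mathcal M_\infty(g)=0$, which is the full conclusion of that theorem.

\subsection{Proof of Theorem \ref{thm E}}
Let $g$ be the newform of $E$ and $\fp=(p)$. Since $E[p]$ is irreducible, the curves in the isogeny class of $E$ are related by isogenies of degree prime to $p$, and we may take $A=E$.

If $\ell^2\mid N$, then $E$ has additive reduction at $\ell$, so $E(\Q_\ell)$ has a pro-$\ell$ subgroup of index at most $4$. Hence $E[p]^{G_\ell}=0$, and Hypothesis $\heartsuit$ holds. If the reduction at $p$ is split, the class of \eqref{Tate} is that of $q_E$, so $y_g=\log_pq_E/\log_p(1+p)$. Thus (c) is Hypothesis $\fL$, and Theorem \ref{thm main} applies.\qed

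\begin{thebibliography}{BCGS}
\small

\bibitem[BD]{BD} M.~Bertolini and H.~Darmon, {\em Euler systems and Jochnowitz congruences}, Amer. J. Math. 121 (1999).

\bibitem[BCGS]{BCGS} A.~Burungale, F.~Castella, G.~Grossi and C.~Skinner, {\em Non-vanishing of Kolyvagin systems and Iwasawa theory}, arXiv:2312.09301.

\bibitem[BT]{BT} A.~Burungale and Y.~Tian, {\em Notes on the $p$-converse to the Gross--Zagier and Kolyvagin theorem for odd $p$, as announced by OpenAI}, arXiv:2612.09147.

\bibitem[BH]{BH} C.~Bushnell and G.~Henniart, {\em The local Langlands conjecture for $\GL(2)$}, Springer, 2006.

\bibitem[CST]{CST} L.~Cai, J.~Shu and Y.~Tian, {\em Explicit Gross--Zagier and Waldspurger formulae}, Algebra Number Theory 8 (2014).

\bibitem[Ca]{Ca} H.~Carayol, {\em Sur les repr\'esentations galoisiennes modulo $\ell$ attach\'ees aux formes modulaires}, Duke Math. J. 59 (1989).

\bibitem[CV]{CV} C.~Cornut and V.~Vatsal, {\em CM points and quaternion algebras}, Doc. Math. 10 (2005).

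\bibitem[DDT]{DDT} H.~Darmon, F.~Diamond and R.~Taylor, {\em Fermat's Last Theorem}, in Current Developments in Mathematics 1995, International Press.

\bibitem[D1]{D1} F.~Diamond, {\em On deformation rings and Hecke rings}, Ann. of Math. 144 (1996).

\bibitem[D2]{D2} F.~Diamond, {\em An extension of Wiles' results}, in Modular Forms and Fermat's Last Theorem, Springer, 1997.

\bibitem[D3]{D3} F.~Diamond, {\em The Taylor--Wiles construction and multiplicity one}, Invent. Math. 128 (1997).

\bibitem[DT]{DT} F.~Diamond and R.~Taylor, {\em Lifting modular mod $l$ representations}, Duke Math. J. 74 (1994).

\bibitem[GP]{GP} B.~Gross and J.~Parson, {\em On the local divisibility of Heegner points}, in Number Theory, Analysis and Geometry, Springer, 2012.

\bibitem[Ho]{Ho} B.~Howard, {\em The Heegner point Kolyvagin system}, Compos. Math. 140 (2004).

\bibitem[Ki]{Ki} C.-H.~Kim, {\em On the arithmetic of Tate--Shafarevich groups via Kolyvagin's conjecture}, arXiv:2609.15328.

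\bibitem[KO]{KO} C.-H.~Kim and K.~Ota, {\em On the quantitative variation of congruence ideals and integral periods of modular forms}, arXiv:1905.02926.

\bibitem[Ko]{Ko} V.~Kolyvagin, {\em On the structure of Selmer groups}, Math. Ann. 291 (1991).

\bibitem[LN]{LN} A.~Lei and P.~Neamti, {\em Anticyclotomic Iwasawa theory at potentially ordinary primes}, arXiv:2611.03195.

\bibitem[LZ]{LZ} A.~Lei and L.~Zhao, {\em Kolyvagin's conjecture at non-ordinary primes}, arXiv:2609.13088.

\bibitem[MRi]{MRi} B.~Mazur and K.~Ribet, {\em Two-dimensional representations in the arithmetic of modular curves}, Ast\'erisque 196--197 (1991).

\bibitem[MRu]{MRu} B.~Mazur and K.~Rubin, {\em Kolyvagin systems}, Mem. Amer. Math. Soc. 168 (2004).

\bibitem[Ri]{Ri} K.~Ribet, {\em On modular representations of $\mathrm{Gal}(\ov\Q/\Q)$ arising from modular forms}, Invent. Math. 100 (1990).

\bibitem[Sk]{Sk} C.~Skinner, {\em Multiplicative reduction and the cyclotomic main conjecture for $\GL_2$}, Pacific J. Math. 283 (2016).

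\bibitem[SZ]{SZ} C.~Skinner and W.~Zhang, {\em Indivisibility of Heegner points in the multiplicative case}, arXiv:1407.1099.

\bibitem[Sw]{Sw} N.~Sweeting, {\em Kolyvagin's conjecture, bipartite Euler systems, and higher congruences of modular forms}, arXiv:2012.11771.

\bibitem[TW]{TW} R.~Taylor and A.~Wiles, {\em Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. 141 (1995).

\bibitem[W]{W} A.~Wiles, {\em Modular elliptic curves and Fermat's Last Theorem}, Ann. of Math. 141 (1995).

\bibitem[Z]{Z} W.~Zhang, {\em Selmer groups and the indivisibility of Heegner points}, Camb. J. Math. 2 (2014).

\end{thebibliography}

\end{document}
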